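\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\e}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\Res}{\mathcal{R}}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\Ent}{Ent}

\title[The growth of DLA on fractal graphs]{The growth of diffusion limited aggregation on fractal graphs: a potential-theoretic approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We bound the growth of external diffusion limited aggregation on graphs of bounded degree in terms of effective resistance or of the heat kernel. On the Sierpi\'nski gasket and on the planar Sierpi\'nski carpet, the cluster of $n$ particles has radius $O(n^{0.884})$ and $O(n^{0.761})$ respectively. This answers a question of Sava-Huss. We also extend Kesten's exponent $2/(d+1)$ from $\Z^d$ to every transient graph whose heat kernel decays at least as fast as in dimension $d$, improving bounds of Benjamini and Yadin. Finally, we prove that on the hexagasket the aggregate has strictly smaller dimension than the graph.
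\end{abstract}

\maketitle

\section{Introduction and statement of results}

\subsection{Background and definitions}

In diffusion limited aggregation (DLA), random walkers arrive one at a time from infinity and stick to a growing cluster \cite{WS}. The cluster is expected to be a fractal whose dimension lies strictly between $1$ and the dimension of the space. On $\Z^d$ only the first of these two inequalities is known. Kesten \cite{Kesten87, Kesten90} proved that $n$ particles form a cluster of radius $O(n^{2/(d+1)})$ if $d=2$ or $d\ge4$. For $d=3$ there is a logarithmic correction, which Lawler \cite[\S2.6]{Lawler} reduced to $(\log n)^{1/4}$. Losev and Smirnov \cite{LS} found new proofs for $d=2,3$. See \cite{DJ} for a recent account of what is known.

Benjamini and Yadin \cite{BY} carried a weaker form of these bounds over to many transient graphs. Their results leave out the two best known fractal graphs, the Sierpi\'nski gasket and the planar Sierpi\'nski carpet, which are strongly recurrent. Sava-Huss \cite[\S3.5]{SH} asked whether the growth of the arms of DLA can be bounded on these two graphs. We show that it can, and we also sharpen the bounds in the transient case.

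Let $G=(V,E)$ be an infinite connected graph with root $o$ and degrees at most $\Delta$. We write $|x|=\dist(o,x)$ and $B_r=\{x:|x|\le r\}$.\footnote{Here $\dist$ is the graph distance. Our proofs of Theorems \ref{thm:recurrent} and \ref{thm:transient} work for any integer-valued metric such that neighbours are at distance $1$ and $|B_r|\le(\Delta+1)^r$. For percolation clusters we use the $\ell^1$ distance, with $\Delta=2d$.} For a finite set $A$, put $\rad(A)=\max_{x\in A}|x|$, and let $\overline A$ consist of the vertices of $A$ and their neighbours. Simple random walk is denoted by $(X_j)$, and $T_K=\inf\{j\ge0:X_j\in K\}$.

The \textbf{harmonic measure} $\omega_K$ of a finite nonempty set $K$ is defined as follows. If $G$ is transient, then for $x\in K$,
\[
e_K(x)=\deg(x)\,\PP_x(X_j\notin K\text{ for all }j\ge1),\qquad
\omega_K(x)=\frac{e_K(x)}{\capa K},
\]
where $\capa K=\sum_{x\in K}e_K(x)$. If $G$ is recurrent, then
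\[
\omega_K(x)=\lim_{m\to\infty}\PP_{\nu_m}(X_{T_K}=x).
\]
Here $(\nu_m)$ is a fixed sequence of finitely supported probability measures whose supports eventually avoid every finite set, and for which all these limits exist. Existence of the limits can always be arranged by passing to a subsequence. Our results hold for every choice of $(\nu_m)$.

\textbf{DLA} is the Markov chain with $A_1=\{o\}$ in which $A_{n+1}$ is obtained from $A_n$ by adding a vertex with law $\omega_{\overline{A_n}}$. This law is supported on $\overline{A_n}\setminus A_n$, so $|A_n|=n$. We write $A_\infty=\bigcup_nA_n$.

\subsection{Growth bound for recurrent graphs}

Let $\Res(x,y)$ be the effective resistance between $x$ and $y$.

\begin{theorem}\label{thm:recurrent}
There is $C=C(\Delta)$ such that, if $G$ is recurrent, then almost surely, for all large $n$,
\[
\rad(A_n)^3\le C\,n^2\max\{\Res(o,x):|x|\le\rad(A_n)\}.
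\]
In particular, if $\Res(o,x)=O(|x|^\zeta)$ with $\zeta<1$, then $\rad(A_n)=O(n^{2/(3-\zeta)})$.
\end{theorem}

This gives the answer to the question of Sava-Huss.

\begin{corollary}\label{cor:sierpinski}
Almost surely $\rad(A_n)=O(n^\gamma)$, where
\begin{align*}
\gamma&=\frac{\log4}{\log(24/5)}=0.8837\ldots&&\text{on the Sierpi\'nski gasket},\\
\gamma&=\frac{\log9}{\log(27/\rho)}\le\frac{\log 9}{\log 18}=0.7601\ldots&&\text{on the planar Sierpi\'nski carpet}.
\end{align*}
Here $\rho\in[7/6,3/2]$ is the resistance scaling factor of the carpet.
\end{corollary}

\begin{remark}
Kesten's planar argument rests on a Beurling estimate, which says that each point of a large connected set has small harmonic measure. This is false on the gasket. In the one-sided gasket, the triangle of side $2^k$ at the origin is joined to the rest of the graph at two vertices, and one of them has harmonic measure at least $1/2$. We use instead a bound on the average of the harmonic measure along an arm.
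\end{remark}

\subsection{Growth bounds for transient graphs}

Write $p_j(x,y)=\PP_x(X_j=y)/\deg(y)$. We assume that there are real numbers $d>\beta\ge2$ and $C_0$ such that
\begin{equation}\label{eq:heat}
p_j(x,y)\le C_0\,j^{-d/\beta}\Bigl(1+\frac{\dist(x,y)}{j^{1/\beta}}\Bigr)^{-2}
\qquad\text{whenever }j\ge\max(1,|x|^{1/2}).
\end{equation}
This is weaker than the usual sub-Gaussian upper bound with volume exponent $d$ and walk dimension $\beta$. It implies transience.

\begin{theorem}\label{thm:transient}
Assume \eqref{eq:heat}, and put $\alpha=d-\beta$. Then almost surely
\[
\rad(A_n)=
\begin{cases}
O\bigl(n^{2/(3+\alpha)}\bigr)&\text{if }\alpha<1,\\
O\bigl(n^{1/2}(\log n)^{1/4}\bigr)&\text{if }\alpha=1,\\
O\bigl(n^{\beta/(d+\beta-1)}\bigr)&\text{if }\alpha>1.
\end{cases}
\]
\end{theorem}

For $\beta=2$, the power of $n$ is $2/(d+1)$ in all three cases.

\begin{corollary}\label{cor:kesten}
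Let $G$ be one of the following:
\begin{enumerate}
\item[(a)] a graph of bounded degree with $\sup_{x,y}p_j(x,y)=O(j^{-d/2})$ for a real number $d>2$;
\item[(b)] a transitive graph of polynomial growth of degree $d\ge3$;
\item[(c)] the infinite cluster of supercritical bond percolation on $\Z^d$, $d\ge3$.
\end{enumerate}
Then almost surely $\rad(A_n)=O(n^{2/(d+1)})$ if $d\ne3$, and $\rad(A_n)=O(n^{1/2}(\log n)^{1/4})$ if $d=3$.
\end{corollary}

\begin{remark}
On $\Z^d$ itself these are the bounds of Kesten and Lawler. In case (a), the bounds of \cite{BY} are $n^{1/(d-1)}$ for $d<3$, $(n\log n)^{1/2}$ for $d=3$, $n^{1/2}$ for $d>3$, and also $n^{2/(d-2)}\log n$ for $d>4$. For transitive graphs and (site) percolation clusters with $d\ge4$, the bound there is $n^{2/d}$. So we gain a power of $n$ for every $d\neq3$. On the discrete Heisenberg group, for example, the exponent drops from $1/2$ to $2/5$.
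\end{remark}

\subsection{A dimension drop}

It is open whether DLA on $\Z^d$ has zero density, and whether its radius exceeds $n^{1/d}$ by a power of $n$ (see \cite{BY, DJ}). We prove the analogous statements for the \textbf{hexagasket}, the six-sided relative of the Sierpi\'nski gasket defined in \S\ref{subsec:hexagasket}. This graph has no cut vertices, and so no dead ends for the cluster to bypass. Its balls satisfy $|B_r|\asymp r^{d}$, with $d=\log6/\log3$.

\begin{theorem}\label{thm:drop}
There is $\e>0$ such that, for DLA on the hexagasket, almost surely
\[
|A_\infty\cap B_r|\le r^{d-\e}\qquad\text{for all large }r.
\]
Moreover, $n^{1/(d-\e)}\le\rad(A_n)\le n^{0.9}$ for all large $n$.
\end{theorem}

\begin{remark}
We do not prove a dimension drop on the Sierpi\'nski gasket or carpet. Nor do we claim that any of the above exponents is the true growth exponent.
\end{remark}

The proofs run DLA in continuous time with exponential clocks, as in \cite{BPP}, and use Kesten's union bound over paths. They have two further ingredients.

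The first is that adding a point to a set changes its electrostatic energy by roughly the square of the harmonic measure of the point. This underlies Halsey's scaling relation \cite{Halsey}, and Losev and Smirnov \cite{LS} used it on $\Z^2$ and $\Z^3$. We apply it to the points of a single arm, at the moments when they become exposed, where it needs no regularity of the graph.

The second is the time integral of the potential, which is a discrete version of the Baiocchi transform used for Hele-Shaw flow \cite{EJ}. (Related harmonic identities for DLA appear in \cite{DJ}.) The bound on its Laplacian forces old arms to gain capacity. On the hexagasket, its positivity prevents the mass from being evenly spread at any scale. We convert this into a dimension drop by adding up local entropies, a method of Hochman and Shmerkin \cite{HS} which Shmerkin \cite{Shmerkin} applied to weakly porous measures.

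\subsection{Organization of the paper}

Section \ref{sec:notation} sets up the potential theory and the continuous-time process. Theorem \ref{thm:recurrent} is proved in Section \ref{sec:arms}, Theorem \ref{thm:transient} in Section \ref{sec:capacity}, and Theorem \ref{thm:drop} in Section \ref{sec:drop}. Section \ref{sec:examples} derives the corollaries and lists some questions.

\section{Notation and preliminaries}\label{sec:notation}

The letters $c,C$ denote positive constants, which may change from line to line. They depend only on $\Delta$ and, where \eqref{eq:heat} is assumed, on its parameters.

\subsection{Green functions and potentials}

Let $Lf(x)=\sum_{y\sim x}(f(y)-f(x))$. The Green function of the walk killed on $K$ is
\[
g_K(x,y)=\frac{1}{\deg(y)}\,\EE_x\bigl|\{j<T_K:X_j=y\}\bigr|.
\]
It is symmetric, and decreases as $K$ grows. For $x\notin K$,
\begin{equation}\label{eq:green}
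g_K(x,x)\ge\frac1\Delta,\qquad
g_K(z,x)=\PP_z(T_{\{x\}}<T_K)\,g_K(x,x).
\end{equation}
If $G$ is recurrent, then $g_{\{o\}}(x,x)=\Res(o,x)$. If $G$ is transient, we write $g=g_\varnothing=\sum_{j\ge0}p_j$. Decomposing at the last visit to $K$ then gives
\begin{equation}\label{eq:last-exit}
\PP_z(T_K<\infty)=\sum_y g(z,y)e_K(y).
\end{equation}

We define the \textbf{potential} $\varphi_K$ and the \textbf{rate} $q_K$ by
\begin{align*}
\varphi_K(x)&=\PP_x(T_K=\infty),&q_K&=e_K&&\text{if $G$ is transient},\\
\varphi_K(x)&=\lim_m\sum_z\nu_m(z)g_K(z,x),&q_K&=\omega_K&&\text{if $G$ is recurrent}.
\end{align*}
The limit exists by \eqref{eq:green}. In both cases $\varphi_K$ is harmonic off $K$, and
\begin{equation}\label{eq:potential}
\varphi_K\ge0,\qquad\varphi_K=0\text{ on }K,\qquad L\varphi_K=q_K.
\end{equation}
At points of $K$, the last identity follows by conditioning on the first step of the walk in the transient case, and on the step into $K$ in the recurrent case. Hitting and escape probabilities of a given point decrease as the set grows, while capacity increases. Hence
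\begin{equation}\label{eq:monotone}
\omega_{K'}(x)\le\omega_K(x)\qquad\text{if }x\in K\subset K'.
\end{equation}

\subsection{DLA in continuous time}

Let $(\xi_x)_{x\in V}$ be independent exponential variables of mean $1$. Starting from $A(0)=\{o\}$, put
\[
K(t)=\overline{A(t)},\qquad\mu_t(x)=\int_0^tq_{K(u)}(x)\,du,
\]
and add $x$ to the cluster when $\mu_t(x)$ reaches $\xi_x$. We take $A(t)$ to be right-continuous.

By the lack of memory of the exponential law, this is a Markov jump process whose jump chain is DLA. For the same reason, at each jump time $s$ the residuals $\xi_x-\mu_s(x)$, $x\notin A(s)$, are independent exponentials of mean $1$, conditionally on the past. The total jump rate is at most $C|A(t)|$, so there is no explosion. Since $q_{K(t)}$ vanishes on $A(t)$,
\begin{equation}\label{eq:mu}
\mu_t\le\xi\text{ on }V,\qquad\mu_t=\xi\text{ on }A(t)\setminus\{o\},\qquad\mu_t=0\text{ off }K(t).
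\end{equation}
For $s\le t$, let $v_{s,t}=\int_s^t\varphi_{K(u)}\,du$. By \eqref{eq:potential},
\begin{equation}\label{eq:v}
v_{s,t}\ge0,\qquad v_{s,t}=0\text{ on }K(s),\qquad Lv_{s,t}=\mu_t-\mu_s.
\end{equation}

\begin{lemma}\label{lem:clocks}
There are $\kappa,C>0$, depending only on $\Delta$, such that almost surely the following hold for all large $R$.
\begin{enumerate}
\item[(i)] Every finite connected set $F\ni o$ with $|F|\ge R$ has $\sum_{x\in F}\xi_x\le C|F|$.
\item[(ii)] Every self-avoiding path of $R$ vertices which starts in $B_{2R}$ has at least $R/2$ vertices with $\xi_x\ge\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
At most $\Delta^{2m}$ connected sets of size $m$ contain $o$. Since $\EE e^{\xi_x/2}=2$, each of them violates (i) with probability at most $2^me^{-Cm/2}$. There are at most $(\Delta+1)^{3R}$ paths as in (ii), and each violates (ii) with probability at most $2^R\kappa^{R/2}$. Take $C$ large and $\kappa$ small, and apply the Borel--Cantelli lemma.
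\end{proof}

Let $\sigma_R$ be the first time at which $\rad(A(t))=R$, and let $N_R=|A(\sigma_R)|$. Thus $\rad(A_n)\ge R$ implies $n\ge N_R$. Put $m(t)=\sum_x\mu_t(x)$. By \eqref{eq:mu} and Lemma \ref{lem:clocks}(i), almost surely
\begin{equation}\label{eq:mass}
m(\sigma_R)\le C|K(\sigma_R)|\le CN_R\qquad\text{for all large }R.
\end{equation}
To bound the radius from above, it is therefore enough to bound $m(\sigma_R)$ from below.

\section{Energy and estimation of harmonic measure along an arm}\label{sec:arms}

The following lemma takes the place of the Beurling estimate.

\begin{lemma}\label{lem:squares}
Let $o\in K_0\subset K_1\subset\dots\subset K_l$ be finite sets, and let $x_i\in K_i\setminus K_{i-1}$. Then
\[
\sum_{i=1}^l\omega_{K_i}(x_i)^2\le
\begin{cases}
\Delta\max_{y\in K_l}\Res(o,y)&\text{if $G$ is recurrent},\\
\Delta/\capa K_0&\text{if $G$ is transient}.
\end{cases}
\]
\end{lemma}

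\begin{proof}
Consider a finite set $K\ni o$ and a vertex $x\notin K$, and write $K'=K\cup\{x\}$.

Suppose first that $G$ is recurrent. Fix $\nu=\nu_m$, and put
\[
I(K)=\sum_{z,z'}\nu(z)\nu(z')g_K(z,z').
\]
Let $h(z)=\PP_z(X_{T_{K'}}=x)$. By the strong Markov property, symmetry and \eqref{eq:green},
\[
g_K(z,z')-g_{K'}(z,z')=h(z)g_K(x,z')=h(z)h(z')g_K(x,x).
\]
Hence $I(K)-I(K')\ge\Delta^{-1}\PP_\nu(X_{T_{K'}}=x)^2$. Take $K=K_{i-1}$ and $x=x_i$. Since $K'\subset K_i$, we get
\[
I(K_{i-1})-I(K_i)\ge\Delta^{-1}\PP_\nu(X_{T_{K_i}}=x_i)^2.
\]
On the other hand,
\[
g_{\{o\}}(z,z')-g_{K_l}(z,z')=\EE_z\,g_{\{o\}}(X_{T_{K_l}},z')\le\max_{y\in K_l}g_{\{o\}}(y,y).
\]
So $I(K_0)-I(K_l)\le I(\{o\})-I(K_l)\le\max_{y\in K_l}\Res(o,y)$. Now sum over $i$ and let $m\to\infty$.

Suppose next that $G$ is transient. By \eqref{eq:last-exit} and the symmetry of $g$,
\[
\capa K=\sum_ze_{K'}(z)\PP_z(T_K<\infty)=\capa K'-e_{K'}(x)\varphi_K(x).
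\]
Decomposing at the last visit to $x$ gives $\varphi_K(x)=g_K(x,x)e_{K'}(x)$. Therefore
\[
\frac1{\capa K}-\frac1{\capa K'}
=\frac{e_{K'}(x)^2g_K(x,x)}{\capa K\,\capa K'}\ge\frac{\omega_{K'}(x)^2}{\Delta}.
\]
Together with \eqref{eq:monotone}, this gives
\[
\frac1{\capa K_{i-1}}-\frac1{\capa K_i}\ge\frac{\omega_{K_i}(x_i)^2}{\Delta},
\]
and we again sum over $i$.
\end{proof}

Write $K(t-)$ for the value of $K$ just before time $t$. Put
\[
\varrho_R=
\begin{cases}
\max_{y\in B_{2R}}\Res(o,y)&\text{if $G$ is recurrent},\\
1/\capa K(\sigma_R-)&\text{if $G$ is transient}.
\end{cases}
\]

\begin{prop}\label{prop:arm}
Almost surely, for all large $R$,
\begin{equation}\label{eq:arm}
N_{2R}\ge c\,R^{3/2}\varrho_R^{-1/2}
\end{equation}
and
\begin{equation}\label{eq:time}
\sigma_{2R}-\sigma_R\ge\frac{\kappa R}{2\Delta}.
\end{equation}
\end{prop}

\begin{proof}
The \emph{parent} of a vertex $x\ne o$ of the cluster is the first of its neighbours to join the cluster. Let $x_R$ be the vertex added at time $\sigma_{2R}$, and let $x_{i-1}$ be the parent of $x_i$ for $i=R,\dots,1$. Then $|x_i|\ge R+i$, so these vertices are well defined. If $\tau_i$ is the time at which $x_i$ joins, then
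\[
\sigma_R\le\tau_0<\tau_1<\dots<\tau_R=\sigma_{2R}.
\]
By Lemma \ref{lem:clocks}(ii), at least $R/2$ of the numbers $\xi_{x_1},\dots,\xi_{x_R}$ are at least $\kappa$.

The vertex $x_i$ enters $K(t)$ exactly at time $\tau_{i-1}$. Hence
\begin{equation}\label{eq:wait}
\xi_{x_i}=\int_{\tau_{i-1}}^{\tau_i}q_{K(u)}(x_i)\,du=\int_{\tau_{i-1}}^{\tau_i}\omega_{K(u)}(x_i)\,dm(u).
\end{equation}
As $q_K\le\Delta$, summing the first equality over $i$ gives \eqref{eq:time}.

Let $K_0=K(\tau_0-)$ and $K_i=K(\tau_{i-1})$ for $1\le i\le R$. Then $x_i\in K_i\setminus K_{i-1}$, $K_0\supset K(\sigma_R-)$ and $K_R\subset B_{2R}$. Writing $\omega_i=\omega_{K_i}(x_i)$, we obtain $\sum_i\omega_i^2\le\Delta\varrho_R$ from Lemma \ref{lem:squares}. By \eqref{eq:monotone} and \eqref{eq:wait},
\[
\xi_{x_i}\le\omega_i\,\bigl(m(\tau_i)-m(\tau_{i-1})\bigr).
\]
H\"older's inequality now yields
\[
\frac R2\,\kappa^{2/3}\le\sum_{i=1}^R\xi_{x_i}^{2/3}
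\le\Bigl(\sum_{i=1}^R\omega_i^2\Bigr)^{1/3}m(\sigma_{2R})^{2/3}
\le(\Delta\varrho_R)^{1/3}m(\sigma_{2R})^{2/3}.
\]
In view of \eqref{eq:mass}, this proves \eqref{eq:arm}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:recurrent}]
Apply \eqref{eq:arm} with $R=\lfloor\rad(A_n)/2\rfloor$, which tends to infinity with $n$, and use $n\ge N_{2R}$.
\end{proof}

\section{From heat kernel decay to capacity}\label{sec:capacity}

In this section we assume \eqref{eq:heat}. A connected set of radius $R$ can have capacity $O(R)$, which is too small for our purposes when $\alpha>1$. However, by \eqref{eq:time} the cluster needs time of order $R$ to double its radius. We show that after half of this time its capacity is at least that expected of a tube of length $R$ and width $R^{1/\beta}$. Let
\[
\Psi(R)=
\begin{cases}
R^\alpha&\text{if }\alpha<1,\\
R/\log R&\text{if }\alpha=1,\\
R^{1+(\alpha-1)/\beta}&\text{if }\alpha>1.
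\end{cases}
\]

\begin{prop}\label{prop:capacity}
Put $T=\kappa R/(4\Delta)$. Almost surely, for all large $R$,
\[
\capa K(\sigma_R+T)\ge c\,\Psi(R).
\]
\end{prop}

\begin{proof}
Write $s=\sigma_R$, $t=s+T$ and $k=\lfloor T/6\rfloor$. We take $R$ so large that $k\ge R^{1/2}$, and we condition on the process up to time $s$. As $A(s)$ is connected, it contains vertices $z_1,\dots,z_R$ with $|z_i|=i$. Let $\lambda$ be the uniform probability measure on them, and put
\[
w(y)=\sum_{j<k}\PP_\lambda(X_j=y).
\]
Then $\sum_yw(y)=k$. Bounding the terms with $j<R^{1/2}$ by $1$ and the others by \eqref{eq:heat}, we also get $w_*:=\max_yw(y)\le CR^{1/2}$.

\textbf{Claim.} With probability at least $1-\exp(-cR^{1/2})$,
\begin{equation}\label{eq:hit}
\sum_z\PP_\lambda(X_k=z)\,\PP_z(T_{K(t)}<\infty)\ge\frac12.
\end{equation}

To see this, let $v=v_{s,t}$. By \eqref{eq:v}, $v$ vanishes at each $z_i$. Summing its expected increments along the walk, and using \eqref{eq:mu} and \eqref{eq:v}, we obtain
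\[
\EE_\lambda v(X_k)=\sum_yw(y)\frac{Lv(y)}{\deg(y)}
\le\sum_{y\notin A(s)}w(y)\bigl(\xi_y-\mu_s(y)\bigr)=:W.
\]
The residuals $\xi_y-\mu_s(y)$ are independent exponentials of mean $1$. For $\theta=1/(2w_*)$ we therefore have
\[
\EE e^{\theta W}\le\prod_y(1-\theta w(y))^{-1}\le e^{2\theta k}.
\]
So $W\le3k\le T/2$, except with probability at most $e^{-\theta k}\le\exp(-cR^{1/2})$. Escape probabilities decrease in time, so $v\ge T\varphi_{K(t)}$. If $W\le T/2$, it follows that $\EE_\lambda\varphi_{K(t)}(X_k)\le1/2$. This is \eqref{eq:hit}, and the claim is proved.

By the Borel--Cantelli lemma, \eqref{eq:hit} holds for all large $R$. By \eqref{eq:last-exit}, its left-hand side equals $\sum_ye_{K(t)}(y)U(y)$, where
\[
U(y)=\sum_{j\ge k}\frac1R\sum_{i=1}^Rp_j(z_i,y).
\]
Hence $\capa K(t)\ge1/(2\sup_yU(y))$.

It remains to bound $U$. Since $\dist(z_i,y)\ge\bigl|i-|y|\bigr|$, assumption \eqref{eq:heat} gives
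\[
U(y)\le C\sum_{j\ge k}j^{-d/\beta}\min\bigl(1,j^{1/\beta}/R\bigr).
\]
Note that $(d-1)/\beta=1+(\alpha-1)/\beta$. If $\alpha>1$, the right-hand side is at most $CR^{-1}k^{-(\alpha-1)/\beta}$. If $\alpha\le1$, we split the sum at $j=R^\beta$ and bound it by
\[
\frac CR\sum_{1\le j\le R^\beta}j^{-1+(1-\alpha)/\beta}+CR^{-\alpha}.
\]
In each case $U(y)\le C/\Psi(R)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:transient}]
Let $R$ be large. By \eqref{eq:time}, $\sigma_R+2T\le\sigma_{2R}$. If $\alpha>1$, then \eqref{eq:mass} and Proposition \ref{prop:capacity} give
\[
CN_{2R}\ge m(\sigma_{2R})=\int_0^{\sigma_{2R}}\capa K(u)\,du\ge cT\Psi(R)\ge cR^{(d+\beta-1)/\beta}.
\]
If $\alpha\le1$, we use that $K(\sigma_{2R}-)\supset K(\sigma_R+T)$, so that $\varrho_{2R}\le C/\Psi(R)$. Then \eqref{eq:arm} gives
\[
N_{4R}\ge cR^{3/2}\Psi(R)^{1/2}.
\]
The right-hand side equals $cR^{(3+\alpha)/2}$ if $\alpha<1$, and $cR^2(\log R)^{-1/2}$ if $\alpha=1$. To conclude, take $R=\lfloor\rad(A_n)/4\rfloor$, so that $R\le n$ and $N_{2R}\le N_{4R}\le n$.
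\end{proof}

\section{Proof of Theorem \ref{thm:drop}}\label{sec:drop}

\subsection{Construction of the graph}\label{subsec:hexagasket}

We define finite graphs $H_k$, each with six \emph{corners} labelled by $\Z/6\Z$. The graph $H_0$ is a hexagon, that is, a $6$-cycle with its vertices labelled in order. To build $H_{k+1}$, take six copies of $H_k$, indexed by $i\in\Z/6\Z$, and identify corner $i+2$ of copy $i$ with corner $i-1$ of copy $i+1$. Thus copy $i$ is attached to the other copies at its corners $i\pm2$. Its corner $i$ is declared to be corner $i$ of $H_{k+1}$. Each $H_k$ has the symmetries of a regular hexagon.

We regard $H_k$ as copy $0$ in $H_{k+1}$. The hexagasket is $H=\bigcup_kH_k$, rooted at the common corner $0$. The copies of $H_k$ which occur in the construction are the \textbf{cells of level $k$}. Every vertex lies in one or two cells of level $0$. The graph $H_k$ is joined to the rest of $H$ only at its corners $\pm2$, so $H$ is recurrent by the Nash-Williams criterion. By induction these corners are at distance $2\cdot3^k$ from the root, and hence
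\begin{equation}\label{eq:ball}
B_{2\cdot3^k}\subset H_k,\qquad|H_k|\le6^{k+1}.
\end{equation}

Let $r_k$ be the resistance in $H_k$ between corners $0$ and $2$. By symmetry, $H_k$ seen from three alternate corners is equivalent to a star with three legs of resistance $r_k/2$. So $H_{k+1}$, seen from its corners, is equivalent to a $6$-cycle with edges of resistance $r_k$ and a pendant edge of resistance $r_k/2$ at each vertex. The resistance between its corners $0$ and $j$ is then $r_k(1+j(6-j)/6)$ for $1\le j\le5$. This has three consequences:
\begin{itemize}
\item $r_{k+1}=\frac73r_k$.
\item For $k\ge1$, opposite corners of $H_k$ are at resistance $\frac{15}{14}r_k$.
\item Any two vertices of $H_k$ are at resistance at most $Cr_k$ in $H_k$. This follows from the triangle inequality, applied along corners of nested cells.
\end{itemize}
By \eqref{eq:ball}, $\Res(o,x)=O(|x|^\zeta)$ with $\zeta=\log(7/3)/\log3$. Since $2/(3-\zeta)=0.897\ldots$, the upper bound on the radius in Theorem \ref{thm:drop} follows from Theorem \ref{thm:recurrent}.

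\subsection{An inequality for subgraphs with two terminals}

The next lemma holds in any graph, and for every realization of the process.

\begin{lemma}\label{lem:terminals}
Let $Q$ be a finite connected subgraph with $o\notin Q$. Let $a,b\in Q$ be distinct, and suppose that every edge at a vertex of $Q\setminus\{a,b\}$ belongs to $Q$. Fix $t\ge0$. Then, after exchanging $a$ and $b$ if necessary,
\[
\sum_{y\in Q}\bigl(g^Q_b(a,y)-g^Q_b(z,y)\bigr)\mu_t(y)\ge0\qquad\text{for all }z\in Q,
\]
where $g^Q_b$ is the Green function of the walk on $Q$ killed at $b$.
\end{lemma}

\begin{proof}
We may assume that $K(t)$ meets $Q$. Let $s\le t$ be the first time at which $K(s)$ meets $Q$. Then $\mu_s=0$ on $Q$. The set $K(s)$ is connected and contains $o$, so it contains one of $a,b$, say $a$.

Let $v=v_{s,t}$, and let $L_Q$ be the Laplacian of $Q$. By \eqref{eq:v}, $L_Qv=\mu_t$ on $Q\setminus\{a,b\}$. Since $v\ge0$ and $v(a)=0$, we also have $L_Qv(a)\le Lv(a)=\mu_t(a)$. Now
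\[
v(z)=v(b)-\sum_{y\in Q}g_b^Q(z,y)L_Qv(y)\qquad(z\in Q),
\]
and therefore
\[
0\le v(z)-v(a)=\sum_{y\in Q}\bigl(g_b^Q(a,y)-g_b^Q(z,y)\bigr)L_Qv(y).
\]
The factor in brackets is zero at $y=b$ and nonnegative at $y=a$. So we may replace $L_Qv$ by $\mu_t$.
\end{proof}

Fix $t$. Let each vertex $x$ divide the mass $\mu_t(x)$ equally among the cells of level $0$ which contain it. For a cell $P$, let $\widehat\mu(P)$ be the total mass received by the cells of level $0$ inside $P$. This quantity is additive under subdivision of cells. We show that it is never close to uniform.

\begin{lemma}\label{lem:uneven}
There are absolute constants $\ell\ge3$ and $\eta\in(0,1)$ with the following property. If $P$ is a cell of level at least $\ell$ and $\widehat\mu(P)>0$, then one of the $6^\ell$ subcells $P'$ lying $\ell$ levels below $P$ satisfies
\[
\bigl|6^\ell\,\widehat\mu(P')/\widehat\mu(P)-1\bigr|>\eta.
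\]
\end{lemma}

\begin{proof}
Let $P$ have level $k+2$, and put $h=\ell-2$, so that $k\ge h\ge1$. Let $Q$ be copy $1$ inside copy $0$ of $P$. It is a cell of level $k$ which does not contain $o$. Copy $0$ of $P$ can be attached to the rest of $H$ only at its corners $0,\pm2$, and these are not in $Q$. Hence $Q$ is attached only at its own corners $3$ and $5$. Call these $a$ and $b$, in the order given by Lemma \ref{lem:terminals}. Let $z$ be the corner of $Q$ opposite to $b$, and put
\[
F=g_b^Q(a,\cdot)-g_b^Q(z,\cdot).
\]
By Lemma \ref{lem:terminals}, $\sum_{y\in Q}F(y)\mu_t(y)\ge0$.

We first compute the mean $\overline F$ of $F$ with respect to the degree measure of $Q$. Let $\Res_Q$ denote resistance in $Q$, and let $|E_Q|$ be the number of edges of $Q$. Any corner $x\neq b$ is exchanged with $b$ by a symmetry of $Q$. The commute time identity for the walk on $Q$ therefore gives
\[
\sum_{y\in Q}g_b^Q(x,y)\deg_Q(y)=\EE_xT_{\{b\}}=|E_Q|\,\Res_Q(x,b).
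\]
Consequently
\[
\overline F=\tfrac12\bigl(\Res_Q(a,b)-\Res_Q(z,b)\bigr)=-r_k/28.
\]

Next we bound the oscillation of $F$. We have $F(x)-F(y)=\psi(a)-\psi(z)$, where $\psi=g_b^Q(\cdot,x)-g_b^Q(\cdot,y)$ is the voltage of a unit current from $x$ to $y$. By the maximum principle, $|F(x)-F(y)|\le\Res_Q(x,y)$. As $F(b)=0$, this shows that $|F|\le Cr_k$. It also shows that $F$ varies by at most $C(3/7)^hr_k$ on each of the $6^h$ subcells $Q_i$ of $Q$ of level $k-h$.

Suppose now that the conclusion fails. With $M=6^{-\ell}\widehat\mu(P)$, we then have $|\widehat\mu(Q_i)-M|\le\eta M$ for all $i$. The restriction of $\mu_t$ to $Q$ is a sum of measures of mass $\widehat\mu(Q_i)$ carried by the $Q_i$, plus the shares which $a$ and $b$ give to cells outside $Q$. These two shares equal those given to cells inside $Q$, so their total is at most $4M$. The degree measure of $Q$ is the sum of the degree measures of the $Q_i$, which all have the same mass. Comparing the two decompositions, we find
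\[
0\le\frac1{6^hM}\sum_{y\in Q}F(y)\mu_t(y)\le-\frac{r_k}{28}+Cr_k\bigl((3/7)^h+\eta+6^{-h}\bigr).
\]
This is a contradiction if $h$ is large and $\eta$ is small.
\end{proof}

\subsection{Conclusion of the proof}

Let $\Ent$ denote Shannon entropy. The uniform distribution is its only maximizer. So by Lemma \ref{lem:uneven} and compactness, there is an absolute constant $\delta>0$ such that each of the probability vectors $(\widehat\mu(P')/\widehat\mu(P))_{P'}$ in that lemma has entropy at most $\ell(\log6-\delta)$.

Let $k$ be a multiple of $\ell$ with $\widehat\mu(H_k)>0$. Let $\pi$ be the normalization of $\widehat\mu$ on the cells of level $0$ in $H_k$. By the chain rule, $\Ent(\pi)$ is a sum of $k/\ell$ averages of such local entropies. Therefore
\[
-\log\max\pi\le\Ent(\pi)\le k(\log6-\delta).
\]
By \eqref{eq:mu}, each cell of level $0$ in $H_k$ has mass at most $6\max_{x\in H_k}\xi_x$. It follows that, for every $t$,
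\begin{equation}\label{eq:total}
\sum_{x\in H_k}\mu_t(x)\le2\widehat\mu(H_k)\le12\cdot6^ke^{-\delta k}\max_{x\in H_k}\xi_x.
\end{equation}

By Markov's inequality and the Borel--Cantelli lemma, almost surely the following hold for all large $k$:
\[
\max_{x\in H_k}\xi_x\le3k,\qquad
\bigl|\{x\in H_k:\xi_x<e^{-\delta k/2}\}\bigr|\le6^ke^{-\delta k/4}.
\]
Since $\mu_t=\xi$ on $A(t)\setminus\{o\}$, estimate \eqref{eq:total} now gives
\[
|A(t)\cap H_k|\le1+6^ke^{-\delta k/4}+36k\,6^ke^{-\delta k/2}
\]
for all $t$ and all large multiples $k$ of $\ell$. Let $t\to\infty$ and use \eqref{eq:ball}. For any $\e<\delta/(4\log3)$ we obtain $|A_\infty\cap B_r|\le r^{d-\e}$ for all large $r$. Taking $r=\rad(A_n)$ gives $n\le\rad(A_n)^{d-\e}$, and Theorem \ref{thm:drop} is proved. \qed

\section{Examples, remarks and open questions}\label{sec:examples}

\subsection{The gasket and the carpet}

\begin{proof}[Proof of Corollary \ref{cor:sierpinski}]
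Both graphs have volume growth $r^d$ and satisfy two-sided sub-Gaussian heat kernel estimates with a walk dimension $\beta>d$. For the gasket, $d=\log_23$ and $\beta=\log_25$ \cite{Jones}. For the carpet, $d=\log_38$ and $\beta=\log_3(8\rho)$ \cite{BB99}, where $7/6\le\rho\le3/2$ \cite{BB90}. On such graphs $\Res(x,y)\asymp\dist(x,y)^{\beta-d}$ \cite{BCK}. Apply Theorem \ref{thm:recurrent} with $\zeta=\log_2(5/3)$ and $\zeta=\log_3\rho$ respectively.
\end{proof}

The numerical value $\rho\approx1.2515$ \cite{BBS} corresponds to $\gamma\approx0.715$. Polynomial resistance bounds are preserved by rough isometries between graphs of bounded degree. So the corollary does not depend on which of the usual graph approximations of these fractals is used.

\subsection{Transitive graphs, percolation clusters and higher-dimensional carpets}

\begin{proof}[Proof of Corollary \ref{cor:kesten}]
In each case we check \eqref{eq:heat} with $\beta=2$. In case (a), a theorem of Hebisch and Saloff-Coste \cite{HSC} upgrades the assumption to
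\begin{equation}\label{eq:gauss}
p_j(x,y)\le Cj^{-d/2}\exp\bigl(-c\dist(x,y)^2/j\bigr)
\end{equation}
for all $j\ge1$. Case (b) is contained in case (a), by the isoperimetric inequality for transitive graphs; see \cite[\S\S4--5]{BY}.

In case (c), Barlow \cite{Barlow} proved \eqref{eq:gauss} for $j\ge S_x$, where the random variables $S_x$ have a uniform stretched exponential tail. (See \cite{BH} for discrete time. The range $j\le C\dist(x,y)$ is covered by the Carne--Varopoulos bound.) Almost surely $S_x\le|x|^{1/2}$ for all but finitely many $x$. Only finitely many triples $(j,x,y)$ with $|x|^{1/2}\le j<S_x$ have $p_j(x,y)>0$. Hence \eqref{eq:heat} holds with a constant $C_0$ depending on the cluster.
\end{proof}

The $m$-dimensional pre-Sierpi\'nski carpet, $m\ge3$, falls under case (a) with
\[
d=\frac{\log(3^m-1)}{\log(3^m-1)-\log(3^{m-1}-1)},
\]
by a result of Osada quoted in \cite{BY}. For $m=3$ the growth exponent improves from $1/(d-1)=0.566\ldots$ to $0.531\ldots$, and for $m=4$ from $1/2$ to $0.408\ldots$.

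\subsection{Open questions}

\begin{question}
Does the conclusion of Theorem \ref{thm:drop} hold, with the appropriate value of $d$, on the Sierpi\'nski gasket or carpet? Their cells typically have more than two terminals, so Lemma \ref{lem:terminals} does not give the required unevenness.
\end{question}

\begin{question}
Does $\log\rad(A_n)/\log n$ converge on the hexagasket? By Theorem \ref{thm:drop}, all its limit points lie strictly between $\log3/\log6$ and $1$.
\end{question}

\end{document}
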